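\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\B{\mathbf B}
\newcommand\Fil{\operatorname{Fil}}
\newcommand\leg[1]{\bigl(\frac{#1}p\bigr)}

\begin{document}

\title{Supercongruences of Chowla--Selberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate modulo $p^3$, by $p$-adic gamma values, truncated hypergeometric
and Ap\'ery-like series at singular moduli when $p$ is inert in the field of
complex multiplication. This proves conjectures of Z.-H.~Sun and supplies the
inert case left open by F.~Beukers.
\end{abstract}

\maketitle

\section{Introduction}
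\label{s1}

In what follows $p>3$ is a prime and $\Gamma_p$ is Morita's gamma function.
The Chowla--Selberg formula~\cite{SC} expresses the values of certain
hypergeometric series at singular moduli through the gamma function; for instance,
\begin{align*}
\sum_{n=0}^\infty\binom{2n}n^3\frac1{64^n}
&=\frac{\Gamma(\frac14)^4}{4\pi^3},
&
\sum_{n=0}^\infty\binom{2n}n^3\frac1{4096^n}
&=\frac{\bigl(\Gamma(\frac17)\Gamma(\frac27)\Gamma(\frac47)\bigr)^2}{4\sqrt7\,\pi^4}.
\end{align*}
Sharpening a congruence of L.~Van Hamme~\cite{VH}, L.~Long and
R.~Ramakrishna~\cite{LR} proved a $p$-adic counterpart of the first identity:
\begin{equation}
\sum_{n=0}^{p-1}\binom{2n}n^3\frac1{64^n}\equiv
\begin{cases}
-\Gamma_p(\frac14)^4 &\text{if $p\equiv1\pmod4$},\\[1mm]
-\frac1{16}p^2\,\Gamma_p(\frac14)^4 &\text{if $p\equiv3\pmod4$}
\end{cases}
\pmod{p^3}.
\label{LR}
\end{equation}
The two lines correspond to the primes that are split and inert in $\Q(i)$.

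Z.-H.~Sun \cite{S1}, \cite{S2} conjectured congruences modulo $p^3$ of both kinds
at many other singular moduli. For split primes F.~Beukers~\cite{Be} found a
general theorem, from which Sun and D.~Ye~\cite{SY} deduced many of the
conjectures (see also~\cite{S3}). Beukers points out that he does not know how to
treat the inert primes. A typical conjecture for them \cite[(1.1)]{SY} is
\begin{equation}
\sum_{n=0}^{p-1}\binom{2n}n^3\overset?\equiv
-p^2\binom{\lfloor3p/7\rfloor}{\lfloor p/7\rfloor}^{-2}\cdot
\begin{cases}
11 &\text{if $p\equiv3\pmod7$},\\
11/16 &\text{if $p\equiv5\pmod7$},\\
11/4 &\text{if $p\equiv6\pmod7$}
\end{cases}
\pmod{p^3}.
\label{Sun}
\end{equation}
Divisibility by $p^2$ at inert primes is known for many such sums \cite{KLMSY},
\cite{CDLNS}, \cite{Ca}. To our knowledge, the coefficient of $p^2$ has been
found only at individual arguments, where hypergeometric summations or
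transformations are available; see \cite{LR}, \cite{MP} and the account
in~\cite[\S1]{SY}. We give a formula for it at an arbitrary singular modulus.

Let $A_0=1$ and
\begin{equation}
(n+1)^3A_{n+1}=(2n+1)(an^2+an+b)A_n-cn^3A_{n-1}\qquad(n\ge0),
\label{rec}
\end{equation}
where $a,b,c\in\Z$. Put $F(t)=\sum_{n\ge0}A_nt^n$ and $F_p(t)=\sum_{n<p}A_nt^n$.
For $\tau$ in the upper half-plane $\mathfrak H$ write $y=\operatorname{Im}\tau$,
$q=e^{2\pi i\tau}$ and $\theta=q\,d/dq$. We call the sequence \emph{admissible of
level~$N$} if it has the following two properties.
\begin{itemize}
\item[(A)] There is a modular function $t\in q+q^2\Z[[q]]$ for $\Gamma_0(N)$,
without zeros in~$\mathfrak H$, such that $\Theta=F(t)\in1+q\Z[[q]]$, the square
$\Theta^2$ is a modular form of weight~$4$ for $\Gamma_0(N)$ vanishing at the
poles of $t$ in~$\mathfrak H$, and $\Theta,\tau\Theta,\tau^2\Theta$ solve the
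third order differential equation attached to~\eqref{rec}.
\item[(B)] $\Theta(q)\equiv F_p(t(q))\,\Theta(q^p)\pmod{p^3}$ for all $p\nmid N$.
\end{itemize}
The four hypergeometric sequences
\begin{equation}
\frac{(6n)!}{(3n)!\,n!^3},\qquad \frac{(4n)!}{n!^4},\qquad
\frac{(3n)!\,(2n)!}{n!^5},\qquad \binom{2n}n^3
\label{four}
\end{equation}
have $c=0$ and $(a,b)=(864,120)$, $(128,24)$, $(54,12)$, $(32,8)$. They are
admissible of levels $N=1,2,3,4$: property (A) is classical~\cite{Cp}, and (B) is
Lemma~\ref{l3} below. Property (B) is taken from Beukers~\cite{Be}, who proves it
for a class of sequences that includes the Ap\'ery numbers, $(a,b,c)=(17,5,1)$,
as well as the Domb and Almkvist--Zudilin numbers.

To a point $\tau$ with $\Theta(\tau)\ne0$ we attach the numbers $t=t(\tau)$,
\[
u=\frac{\theta t}{t\,\Theta},\qquad
\Lambda=\frac1\Theta\Bigl(\frac1{2\pi y}-\frac{\theta\Theta}\Theta\Bigr)
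\]
and the quadratic polynomial
\begin{equation}
Q(n)=2u^2n^2+2(u\Lambda-at+ct^2)n+\Lambda^2-2bt+ct^2.
\label{Q}
\end{equation}
(If $\Theta$ is two-valued, either branch may be used.) Here $u^2=1-2at+ct^2$,
and $\Lambda$ is the constant term in Ramanujan's formula
$\sum(un+\Lambda)A_nt^n=1/(2\pi y)$.

Let $K$ be the imaginary quadratic field of discriminant $-D$, with character
$\chi$, class number $h$ and $w$ roots of unity. Write $h/w=d/r$ in lowest terms,
so that $d=1$ when $h\le2$, and set
\[
k=d+\frac{r\varphi(D)}4,\qquad
G=\prod_{\substack{0<j<D\\ \chi(j)=1}}\Gamma\Bigl(\frac jD\Bigr),\qquad
G_p=\prod_{\substack{0<j<D\\ \chi(j)=1}}\Gamma_p\Bigl(\frac jD\Bigr).
\]
Let $\ell$ be the prime divisor of $D$ if there is only one, and $\ell=1$
otherwise. If $r$ is odd then $h$ is even, and $D$ has two prime divisors by
genus theory; hence $k$ and $\ell^{r/2}$ are always integers. Finally, fix an
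embedding of $\Qb\subset\C$ into $\C_p$, let $W=W(\overline{\mathbb F}_p)\subset\C_p$,
and let $\sigma$ be the Frobenius automorphism of $W[1/p]$. As usual, $\eta$ is
Dedekind's function.

\begin{theorem}
\label{t1}
Let $(A_n)$ be admissible of level $N$, let $\tau\in K\cap\mathfrak H$ satisfy
$\Theta(\tau)\ne0$, and define the algebraic number $\alpha$ by
\begin{equation}
\Theta(\tau)^d=\alpha\,\frac{G^r}{(2\pi i)^k}.
\label{alpha}
\end{equation}
Suppose that $p$ is inert in $K$, that it divides neither $N$ nor the
discriminant of~$\tau$, and that $\Theta(\tau)/\eta(\tau)^4$ is a $p$-adic unit.
Then $t$, $\alpha$ and the coefficients of $Q$ lie in $W[1/p]$, and
\begin{align}
\sum_{n=0}^{p-1}A_nt^n&\equiv\sigma(Q(0))\,p^2\,U\pmod{p^3},
\label{main1}\\
\sum_{n=0}^{p-1}Q(n)A_nt^n&\equiv U^{-1}\pmod{p^3},
\label{main2}
\end{align}
where $U\in W^\times$ satisfies
\begin{equation}
U^d=y^{2d}\,\ell^{-r/2}\,\alpha\,\sigma(\alpha)\,G_p^r.
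\label{U}
\end{equation}
\end{theorem}

For $h\le2$ the complex evaluation~\eqref{alpha} thus determines both sums
modulo~$p^3$, signs included. The factor $Q(0)$ is the source of sporadic
constants such as the $11$ in~\eqref{Sun}.

\begin{theorem}
\label{t2}
Sun's conjecture~\eqref{Sun} holds. More precisely, for $p\equiv3,5,6\pmod7$ and
$G_p=\Gamma_p(\frac17)\Gamma_p(\frac27)\Gamma_p(\frac47)$ we have, modulo $p^3$,
\begin{equation}
\sum_{n=0}^{p-1}\binom{2n}n^3\equiv-\frac{11}{49}\,p^2G_p^2,
\qquad
\sum_{n=0}^{p-1}(441n^2+392n+88)\binom{2n}n^3\equiv-\frac{392}{G_p^2}.
\label{seven}
\end{equation}
\end{theorem}

Large discriminants cause no extra difficulty. The next statement concerns the
arguments of the series for $1/\pi$ due to the Chudnovskys and to Ramanujan.

\begin{theorem}
\label{t3}
Let $(D,m,M)$ be one of the triples
\begin{gather*}
(7,15,2),\quad(11,32,5),\quad(19,96,25),\quad(43,960,789),\\
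(67,5280,10177),\quad(163,640320,13591409).
\end{gather*}
If $p\nmid m$ and $\leg{-D}=-1$, then
\[
\sum_{n=0}^{p-1}\frac{(6n)!}{(3n)!\,n!^3}\frac{(-1)^n}{m^{3n}}
\equiv-\Bigl(\frac{-m}p\Bigr)\frac{12(3M^2+5D)}{D^2m^2}\,p^2G_p^2\pmod{p^3}.
\]
If $D=232$, $p\ne11$ and $\leg{-58}=-1$, then
\[
\sum_{n=0}^{p-1}\frac{(4n)!}{n!^4}\frac1{396^{4n}}
\equiv-\Bigl(\frac{-2}p\Bigr)\frac{64\cdot1103^2-87}{(232\cdot99)^2}\,p^2G_p\pmod{p^3}.
\]
\end{theorem}

The proofs occupy Section~\ref{s2}. Further cases of Theorem~\ref{t1}, among them
other conjectures of Sun, are tabulated in Section~\ref{s3}.

\section{Proofs by the crystalline Frobenius}
\label{s2}

Beukers specializes (B) at points fixed by the Frobenius lift $q\mapsto q^p$.
This lift does not extend to supersingular points. We show that $F_p(t)$ is,
modulo~$p^3$, a coordinate of a cohomology class that is the same for \emph{all}
Frobenius lifts, so that it can be computed at any point. At an inert prime the
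answer involves one entry of the Frobenius matrix of an elliptic curve with
complex multiplication. That such entries are given by $\Gamma_p$ is due to
A.~Ogus~\cite{O2}. We need the exact algebraic factor, which we obtain in
Lemma~\ref{l2} by comparing with Fermat curves, as in \cite{Gr}, \cite{De}
and~\cite{O2}. Standard facts on modular curves and $F$-crystals are taken from
\cite{KM}, \cite[Appendices 1 and~2]{K1} and~\cite{K2}.

\begin{proof}[Proof of Theorem~{\rm\ref{t1}}]
Let $Y_1$ be the moduli scheme over $\Z[1/6N]$ of elliptic curves with an
embedding of $\mu_{4N}$. It is a smooth affine curve with geometrically
irreducible fibres. By (A) and the $q$-expansion principle, $\Theta^2$ is a
section of $\underline\omega^4$ on $Y_1$, and $t$ is regular on the open set
$Y^0$ where $\Theta^2$ does not vanish. Let $Y\to Y^0$ be the \'etale double
cover, possibly disconnected, on which $\Theta^2$ acquires a square root $\Theta$
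in $\underline\omega^2$.

Let $\mathcal S$ be the symmetric square of the first de Rham cohomology of the
universal curve over $Y$, with its Gauss--Manin connection $\nabla$ and Hodge
filtration $\Fil^2\subset\Fil^1\subset\mathcal S$. We have
$\mathcal S/\Fil^1=\underline\omega^{-2}$. By the Kodaira--Spencer isomorphism,
$\nabla$ induces isomorphisms
$\operatorname{gr}^i\to\operatorname{gr}^{i-1}\otimes\,\Omega^1$ for $i=1,2$.
Hence for each function $f$ on $Y$ there is exactly one section $\B(f)$ of
$\mathcal S$ such that
\[
\B(f)\equiv f/\Theta\pmod{\Fil^1},\qquad \nabla\B(f)\in\Fil^2\otimes\,\Omega^1.
\]
The same holds over $\Z/p^3\Z$.

\emph{Step 1: a formula for $\B$.}
On $\C/(\Z+\tau\Z)$ let $\omega_0=2\pi i\,dz$ and $\omega_0'=\nabla_\theta\omega_0$.
Their periods are $(2\pi i,2\pi i\tau)$ and $(0,1)$; moreover
$\nabla\omega_0'=0$ and $\langle\omega_0,\omega_0'\rangle=1$. With $g=f/\Theta$,
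\[
\B(f)=g\,\omega_0'^2-(\theta g)\,\omega_0\omega_0'+\tfrac12(\theta^2g)\,\omega_0^2,
\]
because $\nabla_\theta$ takes the right-hand side to $\frac12(\theta^3g)\omega_0^2$.
We pass to the basis
\begin{equation}
\omega=\Theta^{1/2}\omega_0=2\pi i\,\Theta^{1/2}dz,\qquad
\omega'=\Theta^{-1/2}\Bigl(\omega_0'+\frac{\omega_0}{4\pi y}\Bigr)
=\frac i{2y}\,\Theta^{-1/2}d\bar z.
\label{basis}
\end{equation}
Put $\vartheta=t\,d/dt$, $\partial=\Theta^{-1}\theta=u\vartheta$,
$S=\partial\Theta/\Theta$ and $V=S^2+2\,\partial S$. Then
$1/(2\pi y\Theta)=\Lambda+S$ and
\begin{gather*}
\theta g=\partial f-Sf,\qquad
\theta^2g=\Theta\bigl(\partial^2f-S\,\partial f-(\partial S)f\bigr),\\
\theta^3g=\Theta^2\bigl(\partial^3f-V\partial f-\tfrac12(\partial V)f\bigr).
\end{gather*}
The first two formulas give
\[
\B(f)=f\,\omega'^2-(\partial f+\Lambda f)\,\omega\omega'
+\tfrac14\bigl(2\partial^2f+2\Lambda\partial f+(\Lambda^2-V)f\bigr)\,\omega^2.
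\]
The third, together with (A), shows that the operators
\begin{gather*}
u^2\vartheta^3+\tfrac32\vartheta(u^2)\vartheta^2
+\bigl(\tfrac12\vartheta^2(u^2)-V\bigr)\vartheta-\tfrac12\vartheta(V),\\
\vartheta^3-t(2\vartheta+1)(a\vartheta^2+a\vartheta+b)+ct^2(\vartheta+1)^3
\end{gather*}
have the same solutions. They are therefore proportional, and since $u=1$ at
$t=0$ we get $u^2=1-2at+ct^2$ and $V=2bt-ct^2$. Consequently,
\begin{equation}
\B(t^n)=t^n\bigl(\omega'^2-(un+\Lambda)\,\omega\omega'+\tfrac14Q(n)\,\omega^2\bigr).
\label{Btn}
\end{equation}

\emph{Step 2: the action of Frobenius on $\B(1)$.}
Choose a Frobenius lift on the $p$-adic completion of $\mathcal O(Y^0)$. It
extends uniquely to a lift $\psi$ on the completion $R$ of $\mathcal O(Y)$, which
commutes with the covering involution. Let $\phi$ be the corresponding horizontal
$\psi$-linear Frobenius of $\mathcal S\otimes R$. Since Frobenius takes invariant
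differentials to multiples of~$p$, we have $\phi(\Fil^i)\subset p^i\mathcal S$.

Let $\mathcal A$ be either $W$ with the lift $\psi_{\mathcal A}=\sigma$, or the
completion of $\Z_p((q))$ with the lift $\psi_{\mathcal A}(q)=q^p$. Let
$\iota\colon R\to\mathcal A$ be a homomorphism, and let $\phi_{\mathcal A}$ be
the Frobenius on $\iota^*\mathcal S$ that comes from the elliptic curve
over~$\mathcal A$. If $x$ is an \'etale coordinate near the image of
$\operatorname{Spec}\mathcal A$, the formula for a change of lift
\cite[\S1]{K2} reads
\[
\phi_{\mathcal A}(\iota^*\B(1))
=\sum_{n\ge0}\frac{\delta^n}{n!}\,\iota^*\phi\bigl(\nabla_{d/dx}^n\B(1)\bigr),
\qquad\delta=\psi_{\mathcal A}(\iota x)-\iota(\psi x)\in p\mathcal A.
\]
The first derivative of $\B(1)$ lies in $\Fil^2$ and the second in $\Fil^1$,
while $p^3\mid p^n/n!$ for $n\ge3$. All terms with $n\ge1$ are thus divisible by
$p^3$, and
\begin{equation}
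\phi_{\mathcal A}(\iota^*\B(1))\equiv\iota^*\phi\B(1)\pmod{p^3}.
\label{indep}
\end{equation}

Next, $\nabla\phi\B(1)=(\phi\otimes\psi^*)\nabla\B(1)$ is divisible by $p^3$,
because $\phi$ contributes $p^2$ on $\Fil^2$ and $\psi^*$ contributes $p$
on~$\Omega^1$. It follows that $\phi\B(1)\equiv\B(f)\pmod{p^3}$ for some
$f\in R/p^3R$. The covering involution changes the signs of both $\phi\B(1)$ and
$\Theta$, so $f$ is a function on $Y^0$ modulo~$p^3$. To identify it, apply
\eqref{indep} to the Tate curve, for which $\phi_{\mathcal A}\omega_0=p\omega_0$
and $\phi_{\mathcal A}\omega_0'=\omega_0'$ \cite[A2.2]{K1}. The coefficients of
$\omega_0'^2$ give $1/\Theta(q^p)\equiv f(q)/\Theta(q)$. By (B), the functions
$f$ and $F_p(t)$ have the same $q$-expansion modulo~$p^3$. Since the reduction of
$Y^0$ modulo $p$ is smooth and irreducible, they coincide:
\begin{equation}
\phi\B(1)\equiv\B(F_p(t))\pmod{p^3}.
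\label{key}
\end{equation}
This congruence holds at the supersingular points too.

\emph{Step 3: specialization.}
The point of $Y_1$ defined by $\tau$ is rational over a ray class field of $K$
that is unramified at~$p$ \cite[Chapter~6]{Sh}. Its $j$-invariant is an algebraic
integer and $Y_1$ is finite over the $j$-line, so it is a point of $Y_1(W)$. It
lies in $Y^0(W)$ because $\Theta^6/\eta^{24}$ is a unit there, and both its
preimages lie in $Y(W)$. We obtain a homomorphism $\iota\colon R\to W$ and an
elliptic curve $E$ over $W$ that comes from a number field.

The discriminant of $\operatorname{End}E$ is prime to~$p$, so
$H^1_{\mathrm{dR}}(E/W)$ is the direct sum of two eigenlines for
$\operatorname{End}E$. Over $\C$ they are spanned by $dz$ and $d\bar z$. The
classes \eqref{basis} satisfy $\omega^2=\iota^*\Theta$ and
$\langle\omega,\omega'\rangle=1$; hence they are algebraic and generate these two
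lines over~$W$. The Frobenius $\phi=\phi_W$ of $E$ is $\sigma$-linear and commutes
with $\operatorname{End}E$. As $p$ is inert, $\sigma$ is non-trivial on $K$, so
$\phi$ exchanges the eigenlines:
\begin{equation}
\phi\omega=\mu\omega',\qquad\phi\omega'=\nu\omega\qquad(\mu\in pW,\ \nu\in W).
\label{mu}
\end{equation}
From $\langle\phi\omega,\phi\omega'\rangle=p$ we get $\mu\nu=-p$. Hence
$U=\mu^2/(4p^2)$ is a unit and $\nu^2=1/(4U)$. Now \eqref{Btn}, \eqref{indep}
and~\eqref{key} yield
\begin{multline}
\sigma(Q(0))\,p^2U\,\omega'^2+p\,\sigma(\Lambda)\,\omega\omega'+\frac{\omega^2}{4U}\\
\equiv\sum_{n=0}^{p-1}A_nt^n
\bigl(\omega'^2-(un+\Lambda)\,\omega\omega'+\tfrac14Q(n)\,\omega^2\bigr)\pmod{p^3}.
\label{vector}
\end{multline}
All coefficients in \eqref{Btn} lie in $W$, so those of $Q$ lie in $W[1/p]$.
Comparing the coefficients of $\omega'^2$ and $\omega^2$ in \eqref{vector} proves
\eqref{main1} and~\eqref{main2}. The assertions about $\alpha$ and $U^d$ are the
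content of Lemma~\ref{l2} below.
\end{proof}

\begin{remark}
The coefficient of $\omega\omega'$ in \eqref{vector} gives
$\sum_{n<p}(un+\Lambda)A_nt^n\equiv-p\,\sigma(\Lambda)$ modulo~$p^3$. Such
congruences have been studied extensively (see \cite{VH}, \cite{CDLNS}, \cite{Be}
and the references there) and are not our subject. When $u$ is a unit, the three
congruences together determine the sums with weights $n$ and $n^2$ as well.
\end{remark}

Let $\mathcal C$ be the Fermat curve $X_1^D+X_2^D=1$, and write $x=X_1^D$,
$1-x=X_2^D$. For $\beta,\gamma\in\frac1D\Z$ with
$\beta,\gamma,\beta+\gamma\notin\Z$, let $\omega_{\beta,\gamma}$ be the class of
$x^{\beta-1}(1-x)^{\gamma-1}dx$ in $H^1_{\mathrm{dR}}(\mathcal C/\Q)$.
Integration by parts gives
\begin{equation}
(\beta+\gamma)\,\omega_{\beta+1,\gamma}=\beta\,\omega_{\beta,\gamma},\qquad
(\beta+\gamma)\,\omega_{\beta,\gamma+1}=\gamma\,\omega_{\beta,\gamma}.
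\label{contig}
\end{equation}
Let $\{z\}$ denote the fractional part and put $\rho(z)=\Gamma(z)/\Gamma(\{z\})\in\Q$.
By \eqref{contig}, the classes
\[
e_{\beta,\gamma}=\frac{\rho(\beta+\gamma)}{\rho(\beta)\rho(\gamma)}\,\omega_{\beta,\gamma}
\]
depend only on $\beta,\gamma$ modulo~$\Z$. They form a basis on which
$\mu_D\times\mu_D$ acts by distinct characters, and $e_{\beta,\gamma}$ has Hodge
type $(\epsilon,1-\epsilon)$ with
$\epsilon=\{-\beta\}+\{-\gamma\}-\{-\beta-\gamma\}$; see \cite{Gr}.
The following lemma is a form of R.~Coleman's formula~\cite{Co}. As the signs
matter, we include a proof, in the manner of M.~Boyarsky~\cite{Bo}.

\begin{lemma}
\label{l1}
If $p\nmid D$, then
\[
\phi\,e_{\beta,\gamma}=(-p)^\epsilon\,
\frac{\Gamma_p(\{-p\beta\})\,\Gamma_p(\{-p\gamma\})}{\Gamma_p(\{-p\beta-p\gamma\})}\,
e_{p\beta,p\gamma}.
\]
\end{lemma}

\begin{proof}
We compute in the Monsky--Washnitzer cohomology of the affine part
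$X_1X_2\ne0$, into which the cohomology of $\mathcal C$ injects, with the lift
$X_1\mapsto X_1^p$. The quotient $(1-x^p)/(1-x)^p$ is a polynomial in $1/(1-x)$
of degree $p-1$, congruent to $1$ modulo~$p$. Hence
\begin{equation}
(1-x^p)^\gamma=\sum_{j\ge0}c_j(1-x)^{p\gamma-j},\qquad
\operatorname{ord}_pc_j\ge\frac j{p-1}.
\label{cj}
\end{equation}
With $(z)_j=z(z+1)\dotsb(z+j-1)$, set
\[
f(z)=\sum_{j\ge0}c_j\frac{(z-p\gamma)_j}{(-p\gamma)_j}.
\]
The quotients have $p$-adic absolute value $O(j)$ uniformly for $z\in\Z_p$, so
$f$ is continuous on~$\Z_p$. By \eqref{contig},
\[
\phi\,\omega_{\beta,\gamma+1}=p\sum_{j\ge0}c_j\,\omega_{p\beta,p\gamma+1-j}
=p\,f(-p\beta)\,\omega_{p\beta,p\gamma+1},
\]
and therefore
$\phi\,\omega_{\beta,\gamma}=p\,f(-p\beta)\,\omega_{p\beta,p\gamma}$.
The coefficients of $x^{pn}$ in \eqref{cj} give
\[
f(pn)=\frac{(-\gamma)_n}{n!}\cdot\frac{(pn)!}{(-p\gamma)_{pn}}
=\frac{\Gamma_p(pn)\,\Gamma_p(-p\gamma)}{\Gamma_p(pn-p\gamma)}
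\qquad(n=0,1,2,\dots),
\]
and by continuity the outer terms also agree at $n=-\beta$. Thus
\[
\phi\,e_{\beta,\gamma}=p\,\frac{T(\beta)T(\gamma)}{T(\beta+\gamma)}\,e_{p\beta,p\gamma},
\qquad T(z)=\Gamma_p(-pz)\frac{\rho(pz)}{\rho(z)}.
\]
The functional equation of $\Gamma_p$ shows that $T(z+1)=-p\,T(z)$, and that
$T(z)=-\Gamma_p(\{-pz\})$ for $0<z<1$. Taking $0<\beta,\gamma<1$ gives the lemma.
\end{proof}

We shall use the following theorem on Hodge classes. Let $X$ be an abelian
variety over a number field contained in $W[1/p]$, with good reduction over~$W$.
Let $\xi$ be a rational Betti class of Hodge type $(v,v)$ in a tensor product of
copies of $H^1(X)$ and its dual. Then
\begin{itemize}
\item[(H)] the de Rham class $(2\pi i)^v\xi$ is defined over $\Qb\cap W[1/p]$,
and the $\sigma$-linear crystalline Frobenius multiplies it by $p^v$.
\end{itemize}
Indeed, $\xi$ is an absolute Hodge class by P.~Deligne's theorem~\cite{De}. It is
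therefore defined over a number field, which can be taken unramified at our place
because inertia acts trivially on $l$-adic cohomology for $l\ne p$. The assertion
about Frobenius is the theorem of D.~Blasius and J.-P.~Wintenberger~\cite{Bl},
which extends a result of Ogus~\cite{O1}.

\begin{lemma}
\label{l2}
The numbers in \eqref{alpha} and \eqref{mu} satisfy $\alpha\in\Qb\cap W[1/p]$ and
\[
\mu^{2d}=(4y^2p^2)^d\,\ell^{-r/2}\,\alpha\,\sigma(\alpha)\,G_p^r.
\]
\end{lemma}

\begin{proof}
Put $s=r\varphi(D)/4$ and $v=d-s$, so that $k=d+s$. Dirichlet's class number
formula states that
\begin{equation}
r\sum_{\chi(j)=1}\{-nj/D\}=s+\chi(n)d\qquad\text{for $\gcd(n,D)=1$},
\label{Dir}
\end{equation}
where, as in the rest of the proof, $0<j<D$.

In the free abelian group on the symbols $[z]$, $0\ne z\in\frac1D\Z/\Z$, we can write
\begin{equation}
r\sum_{\chi(j)=1}[j/D]
=\sum_i\varepsilon_i\bigl([\beta_i]+[\gamma_i]-[\beta_i+\gamma_i]\bigr),
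\qquad\varepsilon_i=\pm1.
\label{triples}
\end{equation}
Indeed, modulo such triples we have $[j/D]\equiv j[1/D]$ by induction on $j$, and
then $0\equiv[2/D]+[(D-1)/D]-[1/D]\equiv D[1/D]$; while $D$ divides
$r\sum_{\chi(j)=1}j$ by~\eqref{Dir}. For $n$ prime to $D$ define
\[
e_n=\bigotimes_ie_{n\beta_i,n\gamma_i}^{-\varepsilon_i},\qquad
\xi_n=\prod_{\chi(j)=1}\Gamma(\{nj/D\})^r\cdot(dz_n)^{\otimes2d}\otimes e_n.
\]
Here the exponent $-1$ denotes a vector of the dual basis, and $dz_n$ is $dz$ or
$d\bar z$ according as $\chi(n)=1$ or $-1$. All the $\xi_n$ belong to one tensor
space of weight $2v$ built from $H^1(E\times\operatorname{Jac}\mathcal C)$.
By \eqref{Dir} and~\eqref{triples}, they have Hodge type $(v,v)$.

Let $\zeta=e^{2\pi i/D}$. The integral of $e_{\beta,\gamma}$ over a fixed lift of
the Pochhammer contour is \cite[Appendix]{Gr}
\[
(1-e^{2\pi i\beta})(1-e^{2\pi i\gamma})\,
\frac{\Gamma(\{\beta\})\Gamma(\{\gamma\})}{\Gamma(\{\beta+\gamma\})}.
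\]
Since the eigenspaces of $\mu_D\times\mu_D$ are lines, the quotient of
$e_{\beta,\gamma}$ by the gamma factor is a Betti class with coefficients in
$\Q(\zeta)$, and $\zeta\mapsto\zeta^n$ carries it to the corresponding class for
$(n\beta,n\gamma)$. The class $dz$ has periods $1,\tau\in K\subset\Q(\zeta)$, and
the same automorphism carries it to $dz_n$. Therefore
\[
\xi_n=\sum_{0\le j<\varphi(D)}\zeta^{nj}\xi^{(j)}
\]
with rational classes $\xi^{(j)}$ independent of~$n$. These are linear
combinations of the $\xi_n$, hence of type $(v,v)$. Since $\sigma(\zeta)=\zeta^p$,
it follows from (H) that $(2\pi i)^v\xi_1$ is defined over $\Qb\cap W[1/p]$ and
\begin{equation}
\phi\bigl((2\pi i)^v\xi_1\bigr)=p^v(2\pi i)^v\xi_p.
\label{Tate}
\end{equation}

By the reflection formula and $\prod_{\gcd(j,D)=1}2\sin(\pi j/D)=\ell$, the gamma
product in $\xi_p$ equals $(2\pi)^{2s}\ell^{-r/2}G^{-r}$. Using \eqref{alpha}
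and~\eqref{basis} we find
\begin{align*}
(2\pi i)^v\xi_1&=\alpha^{-1}\,\omega^{\otimes2d}\otimes e_1,\\
(2\pi i)^v\xi_p&=(-1)^k(4y^2)^d\,\ell^{-r/2}\alpha\;\omega'^{\otimes2d}\otimes e_p.
\end{align*}
The first equality shows that $\alpha\in\Qb\cap W[1/p]$. As $\chi(-p)=1$,
multiplication by $-p$ permutes the residues $j$ with $\chi(j)=1$. So
Lemma~\ref{l1}, with \eqref{Dir} and~\eqref{triples}, gives
$\phi e_1=(-p)^{-k}G_p^{-r}e_p$. Now \eqref{Tate} becomes
\[
\sigma(\alpha)^{-1}\mu^{2d}(-p)^{-k}G_p^{-r}=p^v(-1)^k(4y^2)^d\,\ell^{-r/2}\alpha,
\]
which is the required formula because $k+v=2d$.
\end{proof}

For completeness we prove (B) in the hypergeometric case. The argument deforms
the summation index, as in B.~Dwork's work~\cite{Dw}, and differs from the one
in~\cite{Be}.

\begin{lemma}
\label{l3}
The sequences~\eqref{four} have property {\rm(B)}.
\end{lemma}

\begin{proof}
Write $A_n=\prod_i(m_in)!^{\varepsilon_i}$, where $\sum_i\varepsilon_im_i=0$, and put
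\[
A_n(x)=\prod_i(1+m_ix)_{m_in}^{\varepsilon_i},\qquad
g(x)=\prod_i\Gamma_p(m_ipx)^{\varepsilon_i}.
\]
The series $\log\Gamma_p(px)$ is odd and converges on $\Z_p$, and its
coefficients beyond the linear one are divisible by $p^3$ \cite[VII.1]{Ro}. Hence
$g(x)\in1+p^3x^3\Z_p\langle x\rangle$. Separating the factors divisible by $p$ gives
\begin{equation}
g(x)\,A_{pn+j}(px)=A_n(x)\,g(n+x)\,A_j(pn+px)\qquad(0\le j<p).
\label{digits}
\end{equation}
Since $(1+x)_j^3A_j(x)\in\Z[x]$, we can expand
\[
g(x)\sum_{j=0}^{p-1}A_j(px)t^j=\sum_{i\ge0}R_i(t)x^i,\qquad
R_i\in p^{\min(i,3)}\Z_p[t],\quad R_i\to0,\quad R_0=F_p(t).
\]
We also have $\sum_nA_n(x)t^{n+x}\equiv\Theta(q)q^x\pmod{x^3}$, since modulo
$x^3$ both sides solve the differential equation and begin with~$t^x$.

Define $\tilde q$ by $t(\tilde q)=t(q)^p$; then $q^p/\tilde q\in1+p\Z_p[[q]]$.
Write $\vartheta^i(\Theta q^x)=P_i(x;q)\,q^x$, where $P_i\in\Z[[q]][x]$ has degree
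at most~$i$ in~$x$. Multiplying \eqref{digits} by $t^{pn+j+px}$ and summing, we get
\[
\Theta(q)\,(q^p/\tilde q)^x\equiv\sum_{i\ge0}R_i(t)\,P_i(x;\tilde q)\pmod{x^3}.
\]
Modulo $p^3$ both sides are polynomials of degree at most $2$ in~$x$. They are
therefore congruent modulo $p^3$ for every $x=0,1,2,\dots$\,. By linearity,
\[
\Theta(q)\,f(q^p)\equiv\sum_{i=0}^2R_i(t)\,\bigl(\vartheta^i(\Theta f)\bigr)(\tilde q)
\pmod{p^3}
\]
for all $f\in\Z[[q]]$. The choice $f=1/\Theta$ gives (B).
\end{proof}

The other two theorems need only classical singular values. For the sequences
\eqref{four} one has \cite{Cp}
\begin{equation}
|\Theta|=
\begin{cases}
|t|^{-(N+1)/12}\,|\eta(\tau)\eta(N\tau)|^2 &\text{if $N=1,2,3$},\\
|t|^{-1/3}\,|\eta(2\tau)|^4 &\text{if $N=4$},
\end{cases}
\label{eta}
\end{equation}
and these identities hold without the absolute values up to roots of unity. In
particular, the unit condition in Theorem~\ref{t1} holds whenever $t$ is a
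$p$-adic unit. In our examples either $2\operatorname{Re}\tau\in\Z$ and $\Theta$
is real, or $N|\tau|^2=1$. In the latter case the relation
$\Theta(-1/(N\tau))=-N\tau^2\Theta(\tau)$ implies
\begin{equation}
\Theta=\pm\sqrt{-N}\,\bar\tau\,|\Theta|.
\label{phase}
\end{equation}
For $h\le2$, the Chowla--Selberg formula \cite{SC}, \cite{NT} says that the
geometric mean of $y|\eta(\tau)|^4$ over the classes of discriminant $-Df^2$ is
\begin{equation}
\frac{\ell^{r/4}}{2f\sqrt D}\cdot\frac{G^r}{(2\pi)^k}\prod_{l^n\|f}l^{\kappa(l)},
\qquad \kappa(l)=\frac{(1-l^{-n})(1-\chi(l))}{(1-l^{-1})(l-\chi(l))},
\label{CS}
\end{equation}
with the product over primes~$l$. The values of $t$ and $\Lambda/u$ are those of
the known convergent and divergent series for $1/\pi$; see \cite{CC}, \cite{CG}
and, for $t$, also \cite{Be} and~\cite{SY}.

\begin{proof}[Proof of Theorem~{\rm\ref{t2}}]
Take $N=4$ and $\tau=(3+\sqrt{-7})/8$. Then $t=1$, $u^2=-63$ and $\Lambda=8u/21$, so
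\[
Q(n)=-\tfrac27(441n^2+392n+88).
\]
Here $d=1$, $r=2$, $k=4$ and $\ell=7$. The point $2\tau$ has discriminant $-7$,
and \eqref{eta}--\eqref{CS} give $\alpha=\pm4\bar\tau/\sqrt{-7}$. Thus
$\alpha\sigma(\alpha)=4/7$ and $U=G_p^2/112$, which proves~\eqref{seven}.

For $0\le j\le n<p$ we have
\begin{equation}
\binom nj=-\frac{\Gamma_p(n+1)}{\Gamma_p(j+1)\,\Gamma_p(n-j+1)}.
\label{binom}
\end{equation}
For $p\equiv3,5,6\pmod7$, the pair $(\lfloor3p/7\rfloor,\lfloor p/7\rfloor)$ is
congruent modulo $p$ to $(-\frac27,-\frac37)$, $(-\frac17,-\frac57)$,
$(-\frac47,-\frac67)$, respectively. Since $\Gamma_p(z+1)=-z\Gamma_p(z)$ for units
$z$ and $\Gamma_p(z)\Gamma_p(1-z)=\pm1$, it follows that
\[
G_p^2\binom{\lfloor3p/7\rfloor}{\lfloor p/7\rfloor}^2
\equiv49,\ \frac{49}{16},\ \frac{49}4\pmod p
\]
in the three cases. This turns the first congruence in \eqref{seven}
into~\eqref{Sun}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t3}}]
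For the first assertion take $N=1$ and $\tau=(1+\sqrt{-D})/2$. Then $t=-1/m^3$
and $\Lambda^2=144M^2/(Dm^3)$. The number $k=(D+1)/2$ is even, and
\eqref{eta} and~\eqref{CS} give $\alpha=\pm\sqrt{m/D}$. Hence
\[
Q(0)=\frac{48(3M^2+5D)}{Dm^3},\qquad
U=\Bigl(\frac{mD}p\Bigr)\frac m{4D}\,G_p^2=-\Bigl(\frac{-m}p\Bigr)\frac m{4D}\,G_p^2.
\]
For the second take $N=2$ and $\tau=\sqrt{-58}/2$, so that $t=396^{-4}$ and
$\Lambda^2=4\cdot1103^2/(29\cdot99^4)$. Now $h=2$, $d=r=\ell=1$ and $k=29$. The
points $\tau$ and $2\tau$ represent the two classes of discriminant $-232$, whence
$\alpha=\pm99\sqrt{-2}/58$ and
\[
Q(0)=\frac{64\cdot1103^2-87}{464\cdot99^4},\qquad
U=-\Bigl(\frac{-2}p\Bigr)\frac{99^2}{116}\,G_p.
\]
In both cases \eqref{main1} completes the proof.
\end{proof}

\section{Table of supercongruences and conclusion}
\label{s3}

Each row of Table~\ref{tab} is a case of Theorem~\ref{t1} with $t=1/m$,
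$\Lambda=\lambda u$ and $K=\Q(\tau)$. It asserts that
\[
\sum_{n=0}^{p-1}\frac{A_n}{m^n}\equiv C\,p^2\,G_p^r\pmod{p^3}
\qquad\text{for all $p\nmid m$ inert in $K$}.
\]
The exponent $r$ is $6$, $4$ and $1$ for $D=3$, $4$ and $20$, and is $2$ for
$D=7,8,11$. The values of $\alpha$ come from \eqref{eta}--\eqref{CS}. In the last
column $\sqrt[3]4$ denotes the unique cube root of $4$ in $\Z_p$, for
$p\equiv2\pmod3$; it equals $\sqrt[3]2\,\sigma(\sqrt[3]2)$ because this product
is fixed by~$\sigma$.

The rows with $N=6$ refer to the Ap\'ery numbers. For them
$\sqrt t\,\Theta=\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau)$ replaces~\eqref{eta}.
Both points are fixed by Atkin--Lehner involutions, and differentiating the
transformation law of this eta product gives $\lambda=1/2$.

\begin{table}[p]
\caption{Supercongruences at inert primes}
\label{tab}
\small
\renewcommand\arraystretch{1.42}
\[
\begin{array}{c|r|c|c|c|c}
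N&m&\tau&\lambda&\pm\alpha&C\\ \hline
4&64&i/2&0&2i&-1/16\\
&-8&(1+i)/2&1/3&i&3/16\\
&-512&(1+2i)/2&1/6&\sqrt{-2}&\leg2/32\\
&16&(1+\sqrt{-3})/4&1/3&4\sqrt[3]2\,\sqrt{-3}\,\bar\tau&-\sqrt[3]4/9\\
&256&\sqrt{-3}/2&1/6&2\sqrt[3]2\,\sqrt3&-\leg3\sqrt[3]4/72\\
&-64&(1+\sqrt{-2})/2&1/4&1/\sqrt{-2}&3/64\\
&4096&\sqrt{-7}/2&5/42&4/\sqrt7&9\leg7/1568\\ \hline
3&108&i/\sqrt3&0&9\sqrt[3]2/2&-\sqrt[3]4/18\\
&1458&2i/\sqrt3&2/15&27\sqrt[3]2/8&0\\
&-192&(1+\sqrt{-3})/2&1/5&4&1/12\\
&8&(1+\sqrt{-2})/3&3/10&3\sqrt2\,\bar\tau/4&-11\leg2/64\\
&64&(1+\sqrt{-11})/6&3/11&12\bar\tau/\sqrt{-11}&-25/484\\ \hline
2&256&i/\sqrt2&0&i&-3\leg2/64\\
&28^4&3i/\sqrt2&3/40&7i/9&71\leg2/9408\\
&648&i&1/7&3i/2&-5/144\\
&-144&(1+\sqrt{-3})/2&1/5&3\sqrt[3]2&\sqrt[3]4/9\\
&81&(1+\sqrt{-7})/4&8/35&6\bar\tau/\sqrt{-7}&-50/441\\
&-3969&(1+\sqrt{-7})/2&8/65&3/2&1/63\\
&-1024&(1+\sqrt{-5})/2&3/20&2i/5&-3\leg{-1}/200\\ \hline
1&12^3&i&0&\sqrt{-3}&5\leg{-3}/48\\
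&66^3&2i&5/63&\sqrt{-33}/4&65\leg{33}/5808\\
&20^3&\sqrt{-2}&3/28&\sqrt{-10}/4&-21\leg5/1600\\
&54000&\sqrt{-3}&1/11&3\sqrt[3]2\,\sqrt5/2&\leg5\sqrt[3]4/225\\
&-12288000&(1+\sqrt{-27})/2&31/506&4\sqrt{10}/3&161\leg{10}/9600\\
&255^3&\sqrt{-7}&8/133&\sqrt{255/112}&-8713\leg{-255}/1062075\\ \hline
6&1&(2+\sqrt{-2})/6&1/2&3\sqrt2\,\bar\tau/4&-17\leg2/192\\
&-1&(3+\sqrt{-3})/6&1/2&3\sqrt[3]2/2&5\sqrt[3]4/36
\end{array}
\]
\end{table}

Sun states his conjectures with binomial coefficients. The translation follows
from \eqref{binom} and the reflection and duplication formulas for
$\Gamma_p$~\cite[VII.1]{Ro}: modulo~$p$,
\begin{alignat*}2
G_p^6&\equiv9\binom{\lfloor2p/3\rfloor}{\lfloor p/3\rfloor}^{-2}
\equiv\frac9{\sqrt[3]4}\binom{(p-1)/2}{\lfloor p/6\rfloor}^{-2}
&\qquad&\text{for $D=3$, $p\equiv2\pmod3$},\\
G_p^4&\equiv16\binom{(p-1)/2}{\lfloor p/4\rfloor}^{-2}
&&\text{for $D=4$, $p\equiv3\pmod4$},\\
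G_p^2&\equiv\frac{64}9\binom{\lfloor p/4\rfloor}{\lfloor p/8\rfloor}^{-2}
&&\text{for $D=8$, $p\equiv5\pmod8$},\\
G_p^2&\equiv32\binom{\lfloor p/4\rfloor}{\lfloor p/8\rfloor}^{-2}
&&\text{for $D=8$, $p\equiv7\pmod8$}.
\end{alignat*}
In particular, the table proves, for $p>3$, the inert cases of the conjectures on
unweighted sums recorded in \cite[Remarks 2.1, 2.4, 2.5, 2.6 and~2.8]{S2}. The four
rows with $\lambda=0$ concern ${}_3F_2(1)$ series, to which the earlier methods
apply; the first of them is the second line of~\eqref{LR}.

\begin{remark}
Since $U$ is a unit, the sum in \eqref{main1} is divisible by $p^3$ exactly when
$p$ divides $Q(0)$. For $N=3$ and $m=1458$ we have $Q(0)=0$, which explains why
Sun found this sum to vanish modulo $p^3$ at every inert prime. When $Q(0)\ne0$,
the sum has $p$-adic order exactly $2$ for all but finitely many inert primes.
\end{remark}

Theorem~\ref{t1} has three limitations. For $h\ge3$ the gamma product fixes $U$
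only up to a $d$th root of unity, just as \eqref{alpha} involves a $d$th power.
Primes dividing the discriminant of $\tau$ are excluded. Finally, Beukers reports
that (B) appears to hold only modulo $p^2$ for S.~Cooper's sporadic sequences, and
our argument does not give the coefficient of $p^2$ for them. It would be
interesting to find the correction term in that case.

\begin{thebibliography}{99}

\bibitem{Be}
F.~Beukers, \emph{Supercongruences using modular forms}, arXiv:2403.03301.

\bibitem{Bl}
D.~Blasius, \emph{A $p$-adic property of Hodge classes on abelian varieties},
in: Motives (Seattle, 1991), Proc. Sympos. Pure Math. \textbf{55}, Part~2,
Amer. Math. Soc., 1994, 293--308.

\bibitem{Bo}
M.~Boyarsky, \emph{$p$-adic gamma functions and Dwork cohomology},
Trans. Amer. Math. Soc. \textbf{257} (1980), 359--369.

\bibitem{Ca}
K.~Calderon, \emph{Supercongruences for Domb numbers}, arXiv:2610.04772.

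\bibitem{CC}
H.\,H.~Chan and S.~Cooper, \emph{Rational analogues of Ramanujan's series for $1/\pi$},
Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 361--383.

\bibitem{CDLNS}
S.~Chisholm, A.~Deines, L.~Long, G.~Nebe and H.~Swisher,
\emph{$p$-adic analogues of Ramanujan type formulas for $1/\pi$},
Mathematics \textbf{1} (2013), 9--31.

\bibitem{CG}
H.~Cohen and J.~Guillera, \emph{Rational hypergeometric Ramanujan identities for
$1/\pi^c$: survey and generalizations}, arXiv:2101.12592.

\bibitem{Co}
R.\,F.~Coleman, \emph{On the Frobenius matrices of Fermat curves},
in: $p$-adic analysis (Trento, 1989), Lecture Notes in Math. \textbf{1454},
Springer, 1990, 173--193.

\bibitem{Cp}
S.~Cooper, \emph{Ramanujan's theta functions}, Springer, 2017.

\bibitem{De}
P.~Deligne, \emph{Hodge cycles on abelian varieties},
in: Lecture Notes in Math. \textbf{900}, Springer, 1982, 9--100.

\bibitem{Dw}
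B.~Dwork, \emph{$p$-adic cycles}, Publ. Math. IH\'ES \textbf{37} (1969), 27--115.

\bibitem{Gr}
B.\,H.~Gross, \emph{On the periods of abelian integrals and a formula of Chowla and
Selberg} (with an appendix by D.\,E.~Rohrlich), Invent. Math. \textbf{45} (1978), 193--211.

\bibitem{K1}
N.\,M.~Katz, \emph{$p$-adic properties of modular schemes and modular forms},
in: Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem{K2}
N.\,M.~Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, Exp.~409,
Lecture Notes in Math. \textbf{317}, Springer, 1973, 167--200.

\bibitem{KM}
N.\,M.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves},
Ann. of Math. Stud. \textbf{108}, Princeton Univ. Press, 1985.

\bibitem{KLMSY}
J.~Kibelbek, L.~Long, K.~Moss, B.~Sheller and H.~Yuan,
\emph{Supercongruences and complex multiplication},
J. Number Theory \textbf{164} (2016), 166--178.

\bibitem{LR}
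L.~Long and R.~Ramakrishna, \emph{Some supercongruences occurring in truncated
hypergeometric series}, Adv. Math. \textbf{290} (2016), 773--808.

\bibitem{MP}
G.-S.~Mao and H.~Pan, \emph{$p$-adic analogues of hypergeometric identities},
arXiv:1703.01215.

\bibitem{NT}
Y.~Nakkajima and Y.~Taguchi, \emph{A generalization of the Chowla--Selberg formula},
J. Reine Angew. Math. \textbf{419} (1991), 119--124.

\bibitem{O1}
A.~Ogus, \emph{Hodge cycles and crystalline cohomology},
in: Lecture Notes in Math. \textbf{900}, Springer, 1982, 357--414.

\bibitem{O2}
A.~Ogus, \emph{A $p$-adic analogue of the Chowla--Selberg formula},
in: $p$-adic analysis (Trento, 1989), Lecture Notes in Math. \textbf{1454},
Springer, 1990, 319--341.

\bibitem{Ro}
A.\,M.~Robert, \emph{A course in $p$-adic analysis},
Grad. Texts in Math. \textbf{198}, Springer, 2000.

\bibitem{SC}
A.~Selberg and S.~Chowla, \emph{On Epstein's zeta-function},
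J. Reine Angew. Math. \textbf{227} (1967), 86--110.

\bibitem{Sh}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions},
Princeton Univ. Press, 1971.

\bibitem{S1}
Z.-H.~Sun, \emph{Congruences involving binomial coefficients and Ap\'ery-like numbers},
Publ. Math. Debrecen \textbf{96} (2020), 315--346.

\bibitem{S2}
Z.-H.~Sun, \emph{New conjectures involving binomial coefficients and Ap\'ery-like
numbers}, arXiv:2111.04538.

\bibitem{S3}
Z.-H.~Sun, \emph{Congruences involving the products of three binomial coefficients II},
arXiv:2611.16834.

\bibitem{SY}
Z.-H.~Sun and D.~Ye, \emph{Supercongruences via Beukers' method}, arXiv:2408.09776.

\bibitem{VH}
L.~Van Hamme, \emph{Some conjectures concerning partial sums of generalized
hypergeometric series}, in: $p$-adic functional analysis (Nijmegen, 1996),
Lecture Notes in Pure and Appl. Math. \textbf{192}, Dekker, 1997, 223--236.

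\end{thebibliography}

\end{document}
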